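\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\title[Exact Quantization of Analytic Poisson Manifolds]
{The Exact Operator Quantization of Analytic Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dherin showed that the tree part of Kontsevich's star product converges for
analytic Poisson structures. This article turns the whole star product into a
quantum theory with a numerical Planck constant. On every closed real analytic
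Poisson manifold, after an equivalence and on a dense algebra of functions, the
star product is exactly the product of symbols of bounded operators, and the
points of the manifold are states. For a dense sequence of Hamiltonians, the
unitary evolution of these states agrees with the formal one, for all times and
to all orders. No integrability or quantization condition is required.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,\alpha)$ be a Poisson manifold. Kontsevich \cite{K} deforms the product
of functions on $M$ into a star product
$$f\star g=fg+\sum_{n\geq1}\eps^nB_n(f,g),\qquad B_1(f,g)-B_1(g,f)=i\{f,g\}.$$
The trees in his formula add up to a generating function of the local symplectic
groupoid \cite{CDF}. Under an analyticity bound on $\alpha$, Dherin \cite{D}
proved that this sum converges and that it yields the symplectic realization of
Karasev and Maslov \cite{KM}. For smooth $\alpha$, see \cite{C}.

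Karasev and Maslov built that realization in order to represent Poisson brackets
by operators. For this purpose one wants much more than the convergence of the
trees. The full series should converge, and its sum should be the product of
operators on a Hilbert space. As in Berezin's scheme \cite{Be}, each point should
give a state, in which the operator of $f$ has expectation $f(x)$. As in Hepp's
theorem \cite{He}, the quantum evolution of these states should follow the
Hamiltonian flow when $\eps\to0$.

Kontsevich's formula itself can diverge on two coordinate functions
(Section \ref{comparison}). We prove that all the above requirements can
nevertheless be met within its equivalence class. Write $\cO$ for the complex
valued analytic functions on $M$, and $A^H_t$ for the formal Heisenberg
evolution, $\partial_tA^H_tf=\frac i\eps[H,A^H_tf]_\star$. Admissible star
products are defined in Section \ref{star}; they include Kontsevich's.

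\begin{Theorem}\label{main}
Let $M$ be a closed connected real analytic manifold, $\alpha\not\equiv0$ an
analytic Poisson structure on $M$, and $H_1,H_2,\dots$ a sequence of real
functions in $\cO$. Every admissible star product on $(M,\alpha)$ is equivalent
to an admissible star product $\star$ with the following properties.

There are a Poisson subalgebra $\cP\subset\cO$, which is stable under
conjugation, contains the $H_i$ and is dense in $C^\infty(M)$, and a separable
unital $C^*$-algebra $\cA$. For $0<\eps\leq1$ and $x\in M$ there are linear maps
$Q_\eps:\cP\to\cA$ and states $\omega_{\eps,x}$ of $\cA$. For all $f,g\in\cP$:
\begin{enumerate}
\item {\bf Convergence.} The series $f\star g$ is a polynomial in $\eps$ with
coefficients in $\cP$. We denote its value at $\eps$ by $f\star_\eps g$.
\item {\bf Operators.} One has
$$Q_\eps(f)Q_\eps(g)=Q_\eps(f\star_\eps g),\qquad
Q_\eps(\bar f)=Q_\eps(f)^*,\qquad Q_\eps(1)=1,$$
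and $\|Q_\eps(f)\|\leq C_f\,\eps^{-k_f}$ for some constants $C_f,k_f$.
\item {\bf Symbols.} One has $\omega_{\eps,x}(Q_\eps(f))=f(x)$. In particular
$Q_\eps$ is injective and $\bar f\star_\eps f\geq0$ pointwise.
\item {\bf Dynamics.} If $H$ is one of the $H_i$, then as $\eps\to0$
$$\omega_{\eps,x}\Big(e^{itQ_\eps(H)/\eps}\,Q_\eps(f)\,e^{-itQ_\eps(H)/\eps}\Big)
\ \sim\ (A^H_tf)(x)$$
to all orders in $\eps$, uniformly for $x\in M$ and $t$ in any bounded interval.
\end{enumerate}
\end{Theorem}

The GNS construction makes the $Q_\eps(f)$ bounded operators and the
$\omega_{\eps,x}$ vector states. For real $f$, apply (4) to $f$ and to
$f\star f$. It shows that the spectral measure of $Q_\eps(f)$ in the evolved state
tends to the Dirac mass at $f(\varphi^H_t(x))$, where $\varphi_t^H$ is the
Hamiltonian flow.

The convergence of star products and the existence of states for them are the
subject of the program surveyed in \cite{Wa}. It has so far been carried out in
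examples, such as constant and linear brackets, homogeneous K\"ahler manifolds
\cite{CGR} and certain polynomial brackets \cite{BS}; see \cite{Hei} for a recent
list. Operator quantizations are known for actions of $\R^d$ \cite{R} and for
K\"ahler or symplectic manifolds under topological conditions \cite{BMS,F,NNP}.
For arbitrary Poisson manifolds, Li \cite{L} constructs operators which reproduce
the bracket to first order, and Bursztyn and Waldmann \cite{BW} deform classical
states into positive functionals over $\C[[\eps]]$. Theorem \ref{main} is exact in
$\eps$ and holds in every equivalence class of admissible star products. It
assumes nothing about the rank of $\alpha$, its integrability or the periods of
its leaves.

The result has the following limits. The equivalence and the algebra $\cP$ are not
canonical, and each $(\cP,\star_\eps)$ is a free algebra. The Poisson geometry is
thus carried by the dependence on $\eps$ and by the states, and not by a single
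fibre. The norms $\|Q_\eps(f)\|$ may be unbounded as $\eps\to0$, so this is not a
strict deformation quantization in the sense of \cite{R}. Finally, (4) is proved
for the prescribed sequence of Hamiltonians, which may be dense, and not for every
element of $\cP$.

\subsection*{Organization of the article}
Section \ref{star} fixes the class of star products. In Section \ref{real} we
quantize local symplectic realizations and prolong them along trajectories.
Section \ref{gauge} shows that the high order terms of finitely many products can
be prescribed by an equivalence. Section \ref{states} contains the main analytic
step: for small $\eps$, all moments close to the formal ones come from states with
the correct dynamics. Section \ref{proof} combines these facts in an induction and
proves Theorem \ref{main}. Section \ref{comparison} treats Kontsevich's
unmodified formula.

\section{Star products and their filtrations}\label{star}

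From now on $M$ and $\alpha$ are as in Theorem \ref{main}, and $d=\dim M$. By the
Morrey--Grauert theorem, $M$ embeds analytically in a Euclidean space. Hence $\cO$
is dense in $C^\infty(M)$ and realizes every finite jet. Moreover $M$ has an
analytic metric and finitely many analytic vector fields spanning $TM$.

We put $\K=\C((\eps))$. For a series $u=\sum\eps^nu_n$ we write
$[u]_N=\sum_{n\leq N}\eps^nu_n$, which can be evaluated at a number $\eps$. Star
products are associative and bidifferential, with unit $1$.

\begin{Definition}
A star product is {\bf admissible} if its coefficients are analytic, if
$\overline{f\star g}=\bar g\star\bar f$, and if for some tensor $b$
\begin{equation}\label{vey}
B_n(f,g)=\frac1{n!}\,b^{i_1j_1}\cdots b^{i_nj_n}\,
\partial_{i_1\dots i_n}f\,\partial_{j_1\dots j_n}g
+(\text{terms of total order}<2n).
\end{equation}
Then $b=\gamma+\frac i2\alpha$, with $\gamma$ real and symmetric.
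\end{Definition}

\begin{Example}
Globalize Kontsevich's formula with an analytic torsion-free connection
\cite{CFT,Do}. The cochains are universal polynomials in $\alpha$, the curvature
and their covariant derivatives, and the $n$-th one has order at most $n$ in each
argument \cite{ACG}. The coefficients are therefore analytic. Let
$\sigma(\xi,\xi')$ be the series of the symbols of bidegree $(n,n)$. The terms of
highest order in the third argument of the associativity equation give
$\sigma(\xi+\xi',\xi'')=\sigma(\xi,\xi'')\sigma(\xi',\xi'')$, whence \eqref{vey}.
By the reflection symmetry of Kontsevich's weights, which the globalization
preserves, changing the sign of the parameter gives the opposite product. With the
parameter $i\eps/2$, the product is thus admissible.
\end{Example}

\subsection*{The filtration at a point}
Let $F^k_x$ consist of the series $\sum\eps^nu_n$ in which each $u_n$ vanishes at
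$x$ to order at least $k-2n$. If $y$ denotes local coordinates and $\eta=y-x$, the
associated graded space is $\C[\eta,\eps]$. Condition \eqref{vey} says that, for
every $x$, one has $F_x^k\star F_x^l\subset F_x^{k+l}$ and the graded product is
$\exp(\eps\,b^{ij}(x)\,\partial_i\otimes\partial_j)$.

\subsection*{Gauge transformations}
A {\bf gauge transformation} is a series $D=\id+\sum_{n\geq1}\eps^nD_n$ of real
differential operators with analytic coefficients, with $D1=1$. It carries $\star$
to the equivalent product $D(D^{-1}f\star D^{-1}g)$. We use two kinds. Both
preserve the filtrations and admissibility.
\begin{itemize}
\item If each $D_n$ has order less than $2n$, we call $D$ {\bf small}. Then $D$
induces the identity on the graded spaces, so $b$ is unchanged. Small gauge
transformations form a group.
\item If $\Delta_M$ is the Laplacian of the metric, $D=\exp(C\eps\Delta_M)$ induces
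heat operators with constant coefficients on the graded spaces. It adds to
$\gamma$ the inverse metric multiplied by $2C$.
\end{itemize}

\subsection*{The formal evolution}
For real $H$, let $\varphi^H_t$ be the flow of $f\mapsto\{f,H\}$. The equation for
$A^H_t$, with $A_0^H=\id$, is a sequence of transport equations along this flow.
Its solution is a one-parameter group of real automorphisms of
$(C^\infty(M)[[\eps]],\star)$. It is the composite of $(\varphi^H_t)^*$ with a
series $\id+O(\eps)$ of differential operators. Note that $[A^H_tf]_r$ depends
only on $\star$ modulo $\eps^{r+2}$.

\section{Quantum realizations}\label{real}

Let $*$ be the Moyal product on $\R^{2d}$, with $q_i*p_i-p_i*q_i=i\eps$.

\begin{Definition}
A {\bf quantum realization} of $\star$ consists of an open set
$S\subset\R^{2d}$, a submersion $s:S\to M$, not necessarily onto, and a real
unital homomorphism
$$\Phi=s^*+\sum_{n\geq1}\eps^n\Phi_n:\ (C^\infty(M)[[\eps]],\star)
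\longrightarrow(C^\infty(S)[[\eps]],*).$$
Each $\Phi_n(f)$ is required to be locally a finite sum
$\sum c_\beta\,s^*(\partial^\beta f)$ with smooth $c_\beta$.
\end{Definition}

The idea of representing $f$ by an operator with principal symbol $s^*f$ is that
of \cite{KM}. The next lemma is a standard obstruction argument; compare
\cite{Bo}.

\begin{Lemma}\label{local}
Every point of $M$ lies in $s(S)$ for some quantum realization.
\end{Lemma}

\begin{proof}
Near the given point there is a Poisson submersion $s:S\to M$, with
$S\subset\R^{2d}$ and with image in a chart \cite{We,KM}. The source map of
\cite{D} is one such. The vector fields $\{s^*y^i,\cdot\}$ are independent and
span a foliation. Shrink $S$ to a foliation box.

Consider Hochschild cochains of $C^\infty(M)$ with values in $C^\infty(S)$ which
are multidifferential along $s$. This complex is $C^\infty(S)$ tensored with the
complex of constant coefficient cochains. Thus a symmetric $2$-cocycle is a
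coboundary, and the antisymmetrization of a $2$-cocycle is a biderivation. Through
$f\mapsto\{s^*f,\cdot\}$, alternating multiderivations are leafwise forms, and the
Chevalley--Eilenberg differential is the leafwise differential.

Suppose that $\Phi$ is real, unital and multiplicative modulo $\eps^{n+1}$. The
coefficient of $\eps^{n+1}$ in $\Phi f*\Phi g-\Phi(f\star g)$ is a cocycle. Hence
$$R(f,g):=[\Phi f,\Phi g]_*-\Phi[f,g]_\star=i\eps^{n+1}\sigma(f,g)+O(\eps^{n+2})$$
for a real leafwise $2$-form $\sigma$. If $n=0$, then $\sigma=0$ since $s$ is
Poisson. If $n\geq1$, we use the identity
$$\sum_{\rm cyclic}\big([\Phi f,R(g,h)]_*+R(f,[g,h]_\star)\big)=0.$$
It shows that $\sigma$ is closed, so $\sigma=dY$ for a real derivation $Y$.
Replacing $\Phi$ by $\Phi-\eps^nY$ keeps it multiplicative modulo $\eps^{n+1}$ and
makes $\sigma$ vanish. The cocycle is now real and symmetric, so it is the
coboundary of a real cochain $E$, and $E(1)=0$. Then $\Phi-\eps^{n+1}E$ is
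multiplicative modulo $\eps^{n+2}$. Starting from $s^*$, this process converges
$\eps$-adically.
\end{proof}

Trajectories may leave $S$ in a short time. We prolong them inside the same
$\R^{2d}$ by slowing them down before they exit. This is what replaces the
integrability of $\alpha$.

\begin{Proposition}\label{prolong}
Let $(S,s,\Phi)$ be a quantum realization, $z_0\in S$ and $T>0$. Let
$H_1,\dots,H_r$ be real functions on $M$. There is a quantum realization which
agrees with the given one near $z_0$, and in which the trajectory of each
$s^*H_i$ through $z_0$ exists for $|t|\leq T$.
\end{Proposition}

\begin{proof}
Let $\Gamma\subset S$ be a compact set containing $z_0$, and let $H$ be real. We
construct a realization, agreeing with the given one near $\Gamma$, in which the
trajectory $c$ of $s^*H$ from $z_0$ exists on $[0,T]$. The Proposition follows by
treating $\pm H_1,\dots,\pm H_r$ in turn and adding each trajectory to $\Gamma$.

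Suppose that $c$ does not exist on $[0,T]$. Then it is injective and leaves every
compact subset of $S$. Choose $t_1>0$ with $c(t_1)\notin\Gamma$. Around $c(t_1)$
take a Darboux box $B=\{|q_1|<3\rho\}\times B'$ in $S\setminus\Gamma$, in which
$s^*H=E+p_1$ for a constant $E$. We take it so small that $c([0,t_1])\cap B$ lies
on the half-axis $q_1\leq0$. These coordinates serve only to define functions and
sets; the product $*$ is unchanged.

Choose a smooth $v>0$ with $v=1$ on $(-\infty,\rho]$ and
$\int_0^{2\rho}dq/v(q)>T$. On $B$ put
$$h=E+v(q_1)p_1+\big(\Phi(H)-s^*H\big).$$
Then $h=\Phi(H)$ on $B_-=B\cap\{q_1<\rho\}$. The flow $\varphi^h_t$ of the leading
term of $h$ satisfies $\dot q_1=v(q_1)$. It preserves $v(q_1)p_1$ and the other
$2d-2$ coordinates. Let $B_+$ be the tube where $-\rho<q_1<2\rho$ and these
conserved quantities are smaller than $\delta$ in absolute value. We take $\delta$
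so small that $B_+$ is relatively compact in $B$. Each trajectory in $B_+$ meets
$B_-$ in a nonempty interval.

The formal evolution $A^h_t$ of $h$ is a real isomorphism from the Moyal algebra of
germs at $\varphi^h_t(z)$ to that of germs at $z$. If the trajectory between these
points stays in $B_-$, then
\begin{equation}\label{intertwine}
A^h_t\,\Phi(f)=\Phi(A^H_tf)\quad\text{near }z,
\end{equation}
because both sides solve the same transport equations. Write a point of $B_+$ as
$\varphi^h_t(z)$ with $z\in B_+\cap B_-$, and define near it
$$\Phi'(f)=(A^h_t)^{-1}\,\Phi(A^H_tf).$$
By \eqref{intertwine} and the group law, this does not depend on the choice of
$z$. So $\Phi'$ is a quantum realization on $B_+$, with submersion
$\varphi^H_t\circ s\circ\varphi^h_{-t}$. It equals $\Phi$ on $B_+\cap B_-$, and
$\Phi'(H)=h$.

Let $Z=\overline{B_+}\cap\{q_1\geq\rho/2\}$. Then $\Phi$ on $S\setminus Z$ and
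$\Phi'$ on $B_+$ agree on the overlap, and so define a realization on the union.
In it the trajectory follows $c$ up to time $t_1$. It then runs along the axis of
$B_+$ for a time longer than $T$.
\end{proof}

\begin{Definition}
An admissible star product is {\bf normalized} if for each $x_0\in M$ there are a
quantum realization and a point $z_0\in s^{-1}(x_0)$ such that, with $L=ds_{z_0}$,
the form $\gamma(x_0)-\frac12LL^T$ is positive definite.
\end{Definition}

If $\Phi$ realizes $\star$, then $\Phi\circ D^{-1}$ realizes its transform by $D$,
with the same $s$. By Lemma \ref{local}, $M$ is covered by the images of compact
subsets of finitely many realizations. Therefore $\exp(C\eps\Delta_M)$ normalizes
any admissible product when $C$ is large. This smoothing is the device used for
formal positivity in \cite{BW}. Small gauge transformations preserve
normalization.

\section{Interpolation by gauge transformations}\label{gauge}

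Analyticity is used through the following lemma.

\begin{Lemma}\label{dual}
Let $u_1,\dots,u_k\in\cO[[\eps]]$ be linearly independent over $\K$. There are
integers $m_0,\kappa_0\geq0$ and differential operators $\Lambda_i$ of order at
most $m_0$, with coefficients in $\eps^{-\kappa_0}\cO[[\eps]]$, such that
$\Lambda_iu_j=\delta_{ij}$.
\end{Lemma}

\begin{proof}
The $\K$-span of the $u_j$ has a basis $e_1,\dots,e_k\in\cO[[\eps]]$ whose
constant terms $f_j$ are independent over $\C$. To find $e_j$, start from $u_j$.
As long as its constant term lies in the span of $f_1,\dots,f_{j-1}$, subtract the
corresponding combination of $e_1,\dots,e_{j-1}$ and divide by $\eps$. If this
never stopped, $u_j$ would lie in the $\K$-span of $e_1,\dots,e_{j-1}$.

The $f_j$ are analytic and $M$ is connected, so their jets of high order are
independent at any given point. By compactness, one order $m_0$ works at all
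points. Let $V_I$ run over the products of at most $m_0$ of the spanning vector
fields, and put $\Lambda_i'=\sum_I\overline{V_If_i}\;V_I$. The constant term of
the matrix $(\Lambda'_ie_j)$ is a Gram matrix which is everywhere positive
definite. So this matrix is invertible over $\cO[[\eps]]$. Invert it and return to
the basis $u_j$.
\end{proof}

Consider words $w$ in letters $X_1,X_2,\dots$. We write $1$ for the empty word and
$w^*$ for the reversed word. A {\bf dictionary} is a finite set $W=W^*$ of words
which contains $1$ and each letter that occurs in its words. If $a=(a_i)$ is a
tuple in $\cO[[\eps]]$, then $w(a)$ is the corresponding $\star$-product. A family
$(u_w)_{w\in W}$ is {\bf Hermitian} if $u_1=1$ and $\bar u_w=u_{w^*}$. For real
$a$, the family $(w(a))$ is Hermitian.

\begin{Lemma}\label{move}
Let $(u_w)_{w\in W}$ be a Hermitian family in $\cO[[\eps]]$, independent over
$\K$, and let $N_0\geq1$. There is an $N$ with the following property. For every
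Hermitian family $v_w\equiv u_w$ modulo $\eps^N$ in $\cO[[\eps]]$, there is a small
gauge transformation $D\equiv\id$ modulo $\eps^{N_0}$ with $Du_w=v_w$ for all $w$.
\end{Lemma}

\begin{proof}
Take $N=N_0+m_0+\kappa_0$ and $D=\id+\sum_w(v_w-u_w)\Lambda_w$. Then $Du_w=v_w$,
and in particular $D1=1$. The $D_n$ have order at most $m_0$ and vanish for
$n<N_0+m_0$. The conjugate operator $\bar D$ has the same properties, so we may
replace $D$ by $(D+\bar D)/2$.
\end{proof}

The use of Capelli polynomials in the next proof is classical; see \cite{BK}.

\begin{Lemma}\label{generic}
Let $W$ be a dictionary, $a$ a real tuple in $\cO[[\eps]]$ and $N\geq1$. There is
a real tuple $a'\equiv a$ modulo $\eps^N$ such that the $w(a')$, $w\in W$, are
independent over $\K$.
\end{Lemma}

\begin{proof}
The $\K$-algebra $(\cO((\eps)),\star)$ satisfies no polynomial identity.
Otherwise it would satisfy a multilinear one. Since $\cO$ realizes all jets, this
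identity would also hold for formal Taylor series at a point where
$\alpha\neq0$. At such a point, choose a function $P$ whose Hamiltonian vector
field does not vanish. Then $\{P,\cdot\}$ is surjective on Taylor series, and we
can solve $[P,P']_\star=i\eps$ order by order. So $P$ and $P'$ generate the Weyl
algebra over $\K$, which has no polynomial identity.

Let $W=\{w_1,\dots,w_n\}$ and let $Y$ be a new letter. The polynomial
$$\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,
w_{\sigma(1)}Yw_{\sigma(2)}Y\cdots Yw_{\sigma(n)}$$
is nonzero. It vanishes whenever the values of the $w_j$ are dependent. Hence the
$w_j(e)$ are independent for some tuple $e$ in $\cO((\eps))$. Choose $\K$-linear
functionals $\ell_i$ with $\det\ell_i(w_j(e))\neq0$. Then
$$(t_1,t_2,t_3)\longmapsto\det\ell_i\big(w_j(a+t_1a+t_2\operatorname{Re}e
+t_3\operatorname{Im}e)\big)$$
is a polynomial over $\K$ which does not vanish at $(-1,1,i)$. For any $N'$, it
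therefore does not vanish identically on $(\eps^{N'}\R)^3$. Take $N'$ large.
\end{proof}

\section{States with prescribed moments}\label{states}

Let $\cA$ be the universal unital $C^*$-algebra generated by self-adjoint
contractions $X_1,X_2,\dots$. The words are linearly independent in $\cA$. One
sees this by sending $X_i$ to the real part of the $i$-th creation operator on the
full Fock space.

For a dictionary $W$, the Hermitian families $\lambda\in\C^W$ form a real affine
Euclidean space $E(W)$. A state $\omega$ has the {\bf moments}
$\mu_W(\omega)=(\omega(w))_{w\in W}\in E(W)$. If
$\hat H\in\C[\eps^{\pm1}]\langle X\rangle$ is self-adjoint and $\eps>0$, we put
$$\tau^{\hat H}_t(Y)=e^{it\hat H(\eps)/\eps}\,Y\,e^{-it\hat H(\eps)/\eps},
\qquad Y\in\cA .$$

\begin{Proposition}\label{moments}
Let $\star$ be normalized, and let $a_1,\dots,a_k\in\cO$ be real with
$|a_i|\leq\frac12$. Let $W$ be a dictionary in $X_1,\dots,X_k$ such that the
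$w(a)$ are independent over $\K$. For $i\leq r$, let
$\hat H_i\in\C[\eps^{\pm1}]\langle X_1,\dots,X_k\rangle$ be self-adjoint with
$\hat H_i(a)=H_i$.

Then there are $\kappa$, $C$ and $\delta>0$ such that the following holds for
$0<\eps\leq\delta$ and $x\in M$. Every $\lambda\in E(W)$ within distance
$\eps^\kappa$ of $\big([w(a)]_\kappa(x)\big)_{w\in W}$ equals $\mu_W(\omega)$ for a
state $\omega$ with
\begin{equation}\label{dyn}
\big|\omega(\tau_t^{\hat H_i}w)-[A^{H_i}_tw(a)]_r(x)\big|\leq C\eps^{r+1},
\qquad w\in W,\quad i\leq r,\quad |t|\leq r.
\end{equation}
\end{Proposition}

\subsection*{Proof of Proposition \ref{moments}}
Apply Lemma \ref{dual} to the $w(a)$, and set
$$\kappa=r+2+m_0+\kappa_0,\qquad m=2\kappa+1.$$
By compactness, it is enough to treat $x$ near a given point $x_0$. Choose a
realization and a point $z_0$ as in the definition of normalization. By
Proposition \ref{prolong}, we may assume that the trajectories of
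$s^*H_1,\dots,s^*H_r$ through $z_0$ exist for $|t|\leq r$. Choose
$\chi\in C_c^\infty(S)$ with $0\leq\chi\leq1$, equal to $1$ on an open set $S_1$
which contains $z_0$ and these trajectories.

For $u\in C^\infty(M)[[\eps]]$, let $\operatorname{Op}(u)$ be the Weyl
quantization on $L^2(\R^d)$ of a Borel sum of $\chi\Phi(u)$. We take the sum real
if $u$ is real. We use the symbol calculus, the sharp G{\aa}rding inequality and
Egorov's theorem \cite[Chapters 4 and 11]{Z}. The operators
$\operatorname{Op}(a_i)$ are self-adjoint, of norm at most $\frac12+o(1)$. For
small $\eps$ we thus get a representation $\pi$ of $\cA$ with
$\pi(X_i)=\operatorname{Op}(a_i)$ for $i\leq k$ and $\pi(X_i)=0$ otherwise.

Let $\psi_z$ be the standard coherent state at $z\in\R^{2d}$. Its Wigner function
is $(\pi\eps)^{-d}e^{-|\cdot-z|^2/\eps}$. Let $\omega_z$ be the corresponding
vector state of $\cA$. Put $\Psi=e^{\eps\Delta/4}\circ\Phi$, where $\Delta$ is the
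Laplacian of $\R^{2d}$.

\begin{Lemma}\label{egorov}
Uniformly for $z$ near $z_0$ and $|t|\leq r$, one has to all orders
$$\omega_z(w)\sim\Psi(w(a))(z),\qquad
\omega_z(\tau^{\hat H_i}_tw)\sim\Psi\big(A^{H_i}_tw(a)\big)(z).$$
\end{Lemma}

\begin{proof}
Let $p$ be a polynomial in $X_1,\dots,X_k$ with coefficients in
$\C[\eps^{\pm1}]$, such that $p(a)\in\cO[[\eps]]$. The Weyl symbol of $\pi(p)$ and
its derivatives are bounded by a fixed power of $1/\eps$. Since $\Phi$ is a
homomorphism, this symbol has the expansion $\Phi(p(a))$ on $S_1$. Hence
\begin{equation}\label{agree}
\big(\pi(p)-\operatorname{Op}(p(a))\big)\psi=O(\eps^\infty)
\end{equation}
for unit vectors $\psi$ microlocalized in a compact subset of $S_1$. Pairing with
the Wigner function gives
$\langle\psi_z,\operatorname{Op}(u)\psi_z\rangle\sim\Psi(u)(z)$. This proves the
first formula.

Let $H=H_i$ and $\psi(t)=e^{-it\operatorname{Op}(H)/\eps}\psi_z$. By Egorov's
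theorem, $\psi(t)$ is microlocalized on the trajectory of $z$, which stays in a
compact subset of $S_1$. The operator $\pi(\hat H_i)$ is self-adjoint, so
\eqref{agree} and Duhamel's formula give
$$e^{-it\pi(\hat H_i)/\eps}\psi_z=\psi(t)+O(\eps^\infty).$$
With $u=w(a)$, it follows that
$\omega_z(\tau_t^{\hat H_i}w)=\langle\psi(t),\operatorname{Op}(u)\psi(t)\rangle
+O(\eps^\infty)$. Finally, the function
$$t'\longmapsto\big\langle\psi(t'),\operatorname{Op}(A^H_{t-t'}u)\,\psi(t')\big\rangle$$
has derivative $O(\eps^\infty)$, again because $\Phi$ is a homomorphism on $S_1$.
Compare its values at $t'=t$ and $t'=0$.
\end{proof}

Let $z(x)$ be a smooth local section of $s$ with $z(x_0)=z_0$. Put
$L_x=ds_{z(x)}$ and $\gamma_x=\gamma(x)-\frac12L_xL_x^T$, which is positive
definite for $x$ near $x_0$. Define the Hermite polynomials $h_{x,\beta}$ on
$\R^d$ by
$$\exp\big(\xi\cdot v-\tfrac12\gamma_x(\xi,\xi)\big)
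=\sum_\beta h_{x,\beta}(v)\,\xi^\beta/\beta!\,.$$

\begin{Lemma}\label{hermite}
One has $\Psi(F^l_x)\subset F^l_{z(x)}$ for all $l$. For $|\beta|\leq m$,
uniformly for $x$ near $x_0$ and bounded $\zeta\in\R^{2d}$,
$$[\Psi(\eta^\beta)]_\kappa\big(z(x)+\sqrt\eps\,\zeta\big)
=\eps^{|\beta|/2}\big(h_{x,\beta}(L_x\zeta)+O(\sqrt\eps)\big).$$
\end{Lemma}

\begin{proof}
The map $\Phi$ acts continuously on Taylor series at $x$, and sends each $\eta_i$
into $F^1_{z(x)}$. The products $\eps^n\eta_{i_1}\star\dots\star\eta_{i_j}$ with
$2n+j=l$ span $F_x^l/F_x^{l+1}$. As $\Phi$ is multiplicative, it preserves the
filtrations. So does $\Psi$.

We compute the graded map. In the graded algebra at $x$, the star exponential of
$\xi\cdot\eta$ is $\exp(\xi\cdot\eta+\frac\eps2\gamma(x)(\xi,\xi))$. It is sent by
$\Phi$ to the Moyal exponential of the linear function $\xi\cdot L_x(z-z(x))$,
which is its ordinary exponential. The operator $e^{\eps\Delta/4}$ multiplies
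this by $\exp(\frac\eps4|L_x^T\xi|^2)$. Thus
$$(\operatorname{gr}\Psi)(e^{\xi\cdot\eta})
=\exp\big(\xi\cdot L_x(z-z(x))-\tfrac\eps2\gamma_x(\xi,\xi)\big).$$
By Taylor's formula, a truncated element of $F^l_{z(x)}$ is $O(\eps^{l/2})$ at
$z(x)+\sqrt\eps\,\zeta$. The constant depends on finitely many derivatives. This
gives the estimate and its uniformity.
\end{proof}

A nonzero real combination of the $h_{x_0,\beta}$, $1\leq|\beta|\leq m$, is a
nonzero polynomial. It has mean zero for the Gaussian measure of covariance
$\gamma_{x_0}$, so it is positive somewhere. Since $L_{x_0}$ is onto, there are
finitely many $\zeta_\nu\in\R^{2d}$ such that $0$ is interior to the convex hull of
the vectors $\big(h_{x_0,\beta}(L_{x_0}\zeta_\nu)\big)_{1\leq|\beta|\leq m}$.

Put $z_\nu=z(x)+\sqrt\eps\,\zeta_\nu$. To a probability vector $(c_\nu)$ we attach
the state $\omega=\sum c_\nu\omega_{z_\nu}$ and the real vector $\theta$ with
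components
$$\theta_\beta=\eps^{-|\beta|/2}\sum_\nu c_\nu[\Psi(\eta^\beta)]_\kappa(z_\nu),
\qquad1\leq|\beta|\leq m .$$
By Lemma \ref{hermite}, for small $\eps$ and $x$ near $x_0$, the vectors $\theta$
fill a fixed ball around $0$. The Taylor remainder of order $m$ of a function lies
in $F_x^{2\kappa+2}$. So the same lemma gives, for $u$ in a bounded subset of
$C^\infty(M)$,
\begin{equation}\label{mix}
\sum_\nu c_\nu[\Psi(u)]_\kappa(z_\nu)=u(x)+\sum_{1\leq|\beta|\leq m}
\theta_\beta\,\eps^{|\beta|/2}\,\frac{\partial^\beta u(x)}{\beta!}
+O(\eps^{\kappa+1}).
\end{equation}
Let $\mathcal C$ be the compact convex set of the states $\omega$ obtained from
probability vectors with $|\theta|\leq\eps^{r+1}$. By Lemma \ref{egorov} and
\eqref{mix}, all of them satisfy \eqref{dyn}.

It remains to show that $\mu_W(\mathcal C)$ contains the ball in the statement. We
bound its support function from below. Let $p=\sum_{w\neq1}p_ww$ be self-adjoint,
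with $p_w\in\C$ and $\sum|p_w|^2=1$, and put $u=[p(a)]_\kappa$. For $w\neq1$ the
operator $\Lambda_w$ kills constants, and
$$[\eps^{\kappa_0}\Lambda_w]_{\kappa_0}\,u=\eps^{\kappa_0}\big(p_w+O(\eps)\big).$$
Hence $\sum_{1\leq|\beta|\leq m_0}|\partial^\beta u(x)|\geq c\,\eps^{\kappa_0}$ for
small $\eps$, with $c>0$ independent of $p$ and $x$. Choose $\theta$ of length
$\eps^{r+1}$ in the direction of
$\big(\eps^{|\beta|/2}\partial^\beta u(x)/\beta!\big)_\beta$. By Lemma \ref{egorov}
and \eqref{mix}, a corresponding state $\omega\in\mathcal C$ satisfies
$$\omega(p)-u(x)\ \geq\ c'\eps^{r+1+m_0/2+\kappa_0}-C'\eps^{\kappa+1}
\ \geq\ \eps^\kappa$$
for small $\eps$, uniformly in $p$ and $x$. The $p$ represent all unit linear forms
on the direction space of $E(W)$, so the Proposition follows. \qed

\section{The convergent star product}\label{proof}

Enlarge the sequence $(H_i)$ so that it is dense in $C^\infty(M,\R)$. Let $\star_0$
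be a normalized product equivalent to the given one. We fix the values of more and
more words, while keeping them in the interior of the set of moments of states
with the correct dynamics.

\subsection*{Stages}
A {\bf stage} of rank $j$ consists of a normalized product $\star_j$, real
functions $a_1,\dots,a_{k_j}\in\cO$ with $|a_i|\leq\frac12$, a dictionary $W_j$
with letters $X_1,\dots,X_{k_j}$, a finite dimensional space
$V_j=\overline{V_j}\subset\cO$ containing $H_1,\dots,H_j$, and a number
$\delta_j>0$. It is subject to two conditions, the second of which also involves
the earlier stages.

\medskip
\noindent{\bf (A)} \emph{For $w\in W_j$, the product $P_w=w(a)$ computed with
$\star_j$ is a polynomial in $\eps$. The $P_w$ form a basis of $V_j[\eps^{\pm1}]$
over $\C[\eps^{\pm1}]$.}
\medskip

By (A), each $f\in V_j$ equals $\hat f(a)$ for a unique $\hat f$ in the
$\C[\eps^{\pm1}]$-span of $W_j$. If $f$ is real, then $\hat f$ is self-adjoint. For
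$0<\eps\leq1$ and $x\in M$, let $\cK_j(\eps,x)$ be the convex set of states
$\omega$ which satisfy
\begin{equation}\label{constraint}
\max_{w\in W_r,\ i\leq r,\ |t|\leq r}
\big|\omega(\tau^{\hat H_i}_tw)-[A^{H_i}_tP_w]_r(x)\big|<\eps^r
\end{equation}
for all $r$ such that $1\leq r\leq j$ and $\eps\leq\delta_r$. Here $A_t^{H_i}$ is
computed with $\star_r$. Any product congruent to $\star_r$ modulo $\eps^{r+2}$
gives the same condition.

\medskip
\noindent{\bf (B)} \emph{For $0<\eps\leq1$ and $x\in M$, the family
$(P_w(\eps,x))_{w\in W_j}$ lies in the interior of $\mu_{W_j}(\cK_j(\eps,x))$ in
$E(W_j)$.}
\medskip

The stage of rank $0$ has no letters, $W_0=\{1\}$, $V_0=\C$ and $\delta_0=1$.

\begin{Lemma}\label{convex}
Let $W\supset W_j$ be a dictionary.
\begin{enumerate}
\item The projection $E(W)\to E(W_j)$ maps $\Int\mu_W(\cK_j(\eps,x))$ onto
$\Int\mu_{W_j}(\cK_j(\eps,x))$.
\item The set of $(\eps,x,\lambda)$ with $\lambda\in\Int\mu_W(\cK_j(\eps,x))$ is
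open in $(0,1]\times M\times E(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since the words are independent in $\cA$, the set of moments of all states has
nonempty interior in $E(W)$. If $\omega\in\cK_j(\eps,x)$ and $c>0$ is small, then
$(1-c)\omega+c\omega'\in\cK_j(\eps,x)$ for every state $\omega'$. So the two convex
sets in (1) are both empty or both have interior points. An affine map sends the
relative interior of a convex set onto the relative interior of its image. This
proves (1).

An interior point $\lambda$ is interior to the convex hull of the moments of
finitely many states in $\cK_j(\eps,x)$. These states lie in $\cK_j(\eps',x')$ for
$(\eps',x')$ near $(\eps,x)$. Indeed, the inequalities \eqref{constraint} are
strict and continuous in $(\eps,x)$, and $\eps>\delta_r$ is an open condition. This
proves (2).
\end{proof}

\begin{Proposition}\label{step}
Stages of ranks $0,\dots,j$, with $\star_j\equiv\star_r$ modulo $\eps^{r+2}$ for
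$r\leq j$, can be continued by a stage of rank $j+1$. It keeps the existing $a_i$
and $P_w$, and $W_{j+1}$ contains $W_j$ and all words of length at most $j$ in
$X_1,\dots,X_{k_j}$. The product $\star_{j+1}$ is the transform of $\star_j$ by a
small gauge transformation congruent to $\id$ modulo $\eps^{j+2}$.
\end{Proposition}

\begin{proof}
Let $W$ be the set of all words of length at most $n$ in $X_1,\dots,X_{k_j}$, where
$n\geq j$ is so large that $W\supset W_j$. We always apply Lemma \ref{move} with
$N_0=j+2$.

\smallskip
\emph{Step 1: making the words independent.}
By Lemmas \ref{move} and \ref{generic}, there are a real tuple $a'$ and a small
$D$ such that the $w(a')$, $w\in W$, are independent and $DP_w=w(a')$ for
$w\in W_j$. In particular $Da=a'$. Replace $\star_j$ by
$D^{-1}(Df\star_jDg)$. For this product, $w(a)$ is the old $w(a')$ transformed by
$D^{-1}$. Hence we still have $w(a)=P_w$ on $W_j$, and the $w(a)$, $w\in W$, are
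now independent over $\K$.

\smallskip
\emph{Step 2: choosing polynomial values.}
Let $\kappa$ be given by Proposition \ref{moments} for $W$ and $r=j$. Let $N$
exceed $\kappa$, the degrees of the existing $P_w$, and the number given by Lemma
\ref{move} for $(w(a))_{w\in W}$. Put $T(\eps,x)=([w(a)]_N(x))_{w\in W}$. Its
projection to $E(W_j)$ is $(P_w(\eps,x))$. Let $E_0$ be the real vector space of
the $R\in\C^W$ which vanish on $W_j$ and satisfy $\bar R_w=R_{w^*}$. Define
$\mathcal U\subset[0,1]\times M\times E_0$ by
$$\mathcal U=\big\{(\eps,x,R):\ \eps=0\ \text{ or }\
T(\eps,x)+\eps^{N+1}R\in\Int\mu_W(\cK_j(\eps,x))\big\}.$$
Its fibres over $[0,1]\times M$ are convex. They are nonempty by (B) and Lemma
\ref{convex}(1).

The set $\mathcal U$ is open. Where $\eps>0$, this is Lemma \ref{convex}(2). For
bounded $R$ and small $\eps$, the point $T+\eps^{N+1}R$ lies within
$O(\eps^{\kappa+1})$ of the centre of the ball in Proposition \ref{moments}, so it
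is interior to that ball. Moreover, \eqref{dyn} with $r=j$ implies
\eqref{constraint} for all $r\leq j$ when $\eps$ is small. So $\mathcal U$ is also
a neighbourhood of each of its points with $\eps=0$.

A partition of unity now gives a continuous map $R:[0,1]\times M\to E_0$ with graph
in $\mathcal U$. By compactness, every uniformly close map has the same property.
We may therefore assume that $R_w\in\cO[\eps]$.

Let $V=\overline V\subset\cO$ be a finite dimensional space which contains $V_j$,
$H_{j+1}$ and the coefficients of all $T_w$ and $R_w$. For $w\in W\setminus W_j$,
choose $\phi_w\in\cO$ with $\bar\phi_w=\phi_{w^*}$, linearly independent modulo
$V$. We take them so small that the graph of $R+\phi$ lies in $\mathcal U$. Define
$$P_w=T_w+\eps^{N+1}(R_w+\phi_w),\qquad w\in W\setminus W_j .$$
Then $(P_w(\eps,x))_{w\in W}\in\Int\mu_W(\cK_j(\eps,x))$ for all $0<\eps\leq1$ and
all $x$.

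By Lemma \ref{move}, a small gauge transformation sends $w(a)$ to $P_w$ for all
$w\in W$. In particular it fixes the $a_i$. Let $\star_{j+1}$ be the transformed
product. For it, $w(a)=P_w$ for all $w\in W$.

\smallskip
\emph{Step 3: adding letters.}
Let $a_{k_j+1},\dots,a_{k_{j+1}}$ be real functions, bounded by $\frac12$, which
form a basis of a complement of $V_j$ in $V$. Let $W_{j+1}$ consist of $W$ and the
new letters, and put $V_{j+1}=V\oplus\bigoplus_w\C\phi_w$. The old $P_w$ and the
new $a_i$ form a basis of $V[\eps^{\pm1}]$. Modulo this module, the new $P_w$ equal
$\eps^{N+1}\phi_w$. This proves (A).

We may compose a state with an endomorphism of $\cA$ which fixes the old letters
and sends the new ones to scalars in $[-1,1]$. This operation preserves
$\cK_j(\eps,x)$. Hence
$$\mu_{W_{j+1}}(\cK_j(\eps,x))\supset
\mu_W(\cK_j(\eps,x))\times[-1,1]^{k_{j+1}-k_j},$$
and $(P_w(\eps,x))_{w\in W_{j+1}}$ is interior to the left hand side.

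\smallskip
\emph{Step 4: adding the next constraint.}
Apply Proposition \ref{moments} to $\star_{j+1}$, $W_{j+1}$ and $r=j+1$. For $\eps$
at most some $\delta_{j+1}>0$, it shows that $(P_w(\eps,x))$ is interior to the set
of moments of the states which satisfy \eqref{constraint} for all $r\leq j+1$. For
$\eps>\delta_{j+1}$ we have $\cK_{j+1}(\eps,x)=\cK_j(\eps,x)$, and Step 3 applies.
This proves (B).
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Iterate Proposition \ref{step}. The composites of the gauge transformations
converge $\eps$-adically. So the $\star_j$ converge to an admissible product
$\star$, equivalent to $\star_0$, with $\star\equiv\star_r$ modulo $\eps^{r+2}$.
Each word $w$ in the letters used belongs to $W_j$ for large $j$. The identity
$w(a)=P_w$ then holds for $\star_j$, and hence for $\star$.

Put $\cP=\bigcup_jV_j$. It is stable under conjugation. It contains the $H_i$, so
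it is dense. By (A), evaluation at $a$ is an isomorphism of algebras with
involution
$$\C[\eps^{\pm1}]\langle X\rangle\longrightarrow(\cP[\eps^{\pm1}],\star),$$
where $X$ stands for the letters used. Its inverse extends $f\mapsto\hat f$. For
$f,g\in\cP$ we get
$$f\star g\in\cP[\eps^{\pm1}]\cap\cO[[\eps]]=\cP[\eps].$$
This is (1). The terms of order $0$ and $1$ show that $\cP$ is a Poisson
subalgebra.

Define $Q_\eps(f)=\hat f(\eps)\in\cA$. Words have norm at most $1$, and the
coefficients of $\hat f$ are Laurent polynomials. This gives (2).

Fix $\eps$ and $x$. By (B), there are states $\omega_j\in\cK_j(\eps,x)$ with
$\omega_j(w)=P_w(\eps,x)$ for $w\in W_j$. They converge on every word. So they
converge weakly to a state $\omega_{\eps,x}$ with $\omega_{\eps,x}(w)=P_w(\eps,x)$.
(Any unused letter is sent to $0$.) By linearity, this gives (3).

The inequalities \eqref{constraint} pass to the limit, with $\leq$ in place of $<$.
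Given a word $w$, an index $i$ and a bound on $|t|$, they hold for every large $r$
and all $\eps\leq\delta_r$. Thus
$$\omega_{\eps,x}(\tau^{\hat H_i}_tw)\sim(A^{H_i}_tP_w)(x)$$
to all orders, uniformly in $x$ and for bounded $t$. Multiplying by the
coefficients of $\hat f$ and summing over $w$ gives (4). \qed

\section{Comparison with Kontsevich's formula}\label{comparison}

The convergence of the trees in \cite{D} needs no gauge transformation. The
following local example shows that the full formula behaves differently, even on
linear functions and for a bracket which is constant in other coordinates.

Let $F(q)$ and $G(p)$ be real analytic germs at $0$. On $\R^4$, with coordinates
$(q,p,u,v)$, consider the Poisson structure with $\{q,p\}=1$ for which $u-F(q)$ and
$v-G(p)$ are Casimir functions. The other nonzero brackets are
$$\{u,p\}=F'(q),\qquad\{q,v\}=G'(p),\qquad\{u,v\}=F'(q)G'(p).$$

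\begin{Proposition}
Kontsevich's formula in these coordinates, with parameter $i\eps/2$, gives
$$u\star v-v\star u=2\sum_{n\ \mathrm{odd}}\frac{(i\eps/2)^n}{n!}\,
F^{(n)}(q)\,G^{(n)}(p).$$
\end{Proposition}

\begin{proof}
The coefficients of the bracket do not depend on $u$ and $v$. So an edge labelled
$u$ or $v$ must end on one of the two arguments. In particular, $\star$ is the
Moyal product on functions of $(q,p)$.

A graph contributing to $[u,p]_\star$ or $[u,q]_\star$ has one vertex carrying
$\{u,p\}$, and its other vertices carry $\{q,p\}$. Each vertex emits an edge
labelled $p$, and only the argument $p$ can receive it, at most once. Hence
$[u,p]_\star=i\eps F'$ and $[u,q]_\star=0$. So $u-F$ commutes with $q$ and $p$, and
therefore with all functions of $(q,p)$. The same holds for $v-G$.

It follows that $[u-F,v-G]_\star=[u,v]_\star-[F,G]_\star$. This is a function of
$(q,p)$ which commutes with $q$ and $p$, so it is constant. At each order in $\eps$
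it is a finite sum $\sum c_{kl}F^{(k)}(q)G^{(l)}(p)$, with constants $c_{kl}$
independent of $F$ and $G$. Being constant for all $F$ and $G$, it vanishes. Thus
$[u,v]_\star$ is the Moyal commutator of $F$ and $G$.
\end{proof}

Take $F=1/(1-q)$. At the origin the commutator is
$2\sum_{n\ \mathrm{odd}}(i\eps/2)^nG^{(n)}(0)$. Its Borel transform, obtained by
replacing $\eps^n$ with $\zeta^n/n!$, is $G(i\zeta/2)-G(-i\zeta/2)$. For
$G=1/(1-p)$ the series diverges. For $G=\sum_np^{3^n}$ its Borel transform has a
natural boundary, so Borel summation fails as well. An exact product for all
analytic Poisson structures thus cannot be obtained by summing Kontsevich's
formula in either of these ways.

\end{document}
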